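\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal O}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf\Phi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strong unique continuation for the BO equation]{Strong unique continuation for the Benjamin-Ono equation in the whole well-posedness range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_1,u_2$ be solutions of the Benjamin-Ono equation in $H^s(\R)$, $s>-1/2$. We show that $u_1\equiv u_2$ if their difference vanishes to infinite order in $x$ on a subset of positive length of one real-analytic curve $x=\gamma(t)$. In particular, the theorem of Kenig, Ponce and Vega on solutions that agree in an open set holds in the whole range of well-posedness. For $s\ge3/2$ it is enough that the solutions agree on a set of positive measure. For $s>5/2$ it is enough that four Cauchy data agree on a segment that outruns the solitons. The proofs rest on a holomorphic extension of the solution to complex times, which also gives local smoothing below $L^2$.
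\end{abstract}
\maketitle

\section{Introduction}

This paper concerns real solutions of the initial value problem for the Benjamin-Ono (BO) equation
\be\label{BO}
\begin{cases}
\partial_tu-\HH\partial_x^2u+\partial_x(u^2)=0,\qquad (x,t)\in\R\times\R,\\
u(x,0)=u_0(x).
\end{cases}
\ee
Here $\HH$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The function $2u$ solves the equation with nonlinearity $u\partial_xu$. We write $\Pi=(1+i\HH)/2$ for the projection onto positive frequencies, so that $u=2\re\Pi u$.

The equation goes back to the work of Benjamin \cite{Be} and Ono \cite{On} on internal waves, and it is completely integrable. Global well-posedness in $H^s(\R)$ was obtained for $s\ge3/2$ in \cite{Po}, for $s\ge1$ in \cite{Ta}, and for $s\ge0$ in \cite{IoKe}. Killip, Laurens and Vi\c{s}an \cite{KLV} reached every $s$ above the scaling exponent $-1/2$. They proved that for $s>-1/2$ the flow on \emph{smooth} (that is, $H^\infty$) solutions extends uniquely to a jointly continuous flow on $H^s(\R)$. We call its trajectories \emph{$H^s$-solutions}. Thus, if smooth data $u_0^n$ tend to $u_0$ in $H^s$, then $u^n\to u$ in $C([-T,T]:H^s)$ for every $T$. For $s<0$ this definition gives no meaning to $u^2$.

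Kenig, Ponce and Vega \cite{KPV} proved that two solutions in $C([0,T]:H^s)\cap C^1((0,T):H^{s-2})$, $s>5/2$, which agree in an open subset of $\R\times[0,T]$ are equal. Their proof works at one fixed time. If $w$ is the difference, the equation shows that $\Pi\partial_x^2w$ vanishes on an interval, and this function is holomorphic in the upper half-plane. They also showed that it is enough for $w$ to vanish on an interval at one time, if $\partial_tw$ vanishes to infinite order at one point of that interval. Other non-local models are treated in \cite{KPPV}, and \cite{LiPo} is a survey. For a single periodic solution, unique continuation had been used in control theory, see \cite{LLR}. In these results on the BO equation, $w$ is known on whole intervals of the $x$-axis.

Our main result asks for information along one curve only, and it holds wherever the flow is defined. By Theorem \ref{TH4} below, $H^s$-solutions are locally square integrable in $(x,t)$ and have $L^2_{loc}$ traces on analytic curves, so the hypotheses make sense.

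\begin{theorem}\label{TH1}
Let $s>-1/2$, let $u_1,u_2$ be $H^s$-solutions of \eqref{BO}, and let $w=u_1-u_2$. Let $\gamma:I\to\R$ be real-analytic on an open interval $I$. Assume one of the following.

{\rm(a)} For every $t$ in a subset of $I$ of positive measure,
\be\label{flat}
\int_{|y|<r}|w(\gamma(t)+y,t)|^2\,dy=O(r^N)\quad\text{as }r\downarrow0,\quad\text{for all }N.
\ee

{\rm(b)} There are nonzero real numbers $y_n\to0$ such that, for each $n$, $w(\gamma(t)+y_n,t)=0$ for almost every $t\in I$.

\noindent Then $u_1\equiv u_2$. In particular, this holds if $u_1=u_2$ in a non-empty open subset of $\R\times\R$.
\end{theorem}

\begin{remark}
(i) Solutions in the class of \cite{KPV} are $H^s$-solutions, by the classical uniqueness theorem, so the last assertion contains their main theorem. For $s\ge0$ that assertion also follows by reading their argument in the sense of distributions. For $s<0$ one first has to show that the nonlinearity is a local expression.

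(ii) Parts (a) and (b) do not follow from the argument at a fixed time, even for smooth solutions. Indeed, a function holomorphic in the upper half-plane may vanish to infinite order at a boundary point. We use holomorphy in $t$ instead.

(iii) One time is not enough in (a), since different data may agree on an interval. Nor can \eqref{flat} be replaced by $w(\gamma(t),t)=0$: the two solitons $2/(1+(x-t\pm1)^2)$ agree on the line $x=t$.
\end{remark}

With more regularity the open set may be replaced by any set of positive measure.

\begin{theorem}\label{TH2}
Let $s\ge3/2$. Two $H^s$-solutions of \eqref{BO} which agree on a subset of $\R\times\R$ of positive Lebesgue measure are equal.
\end{theorem}

On segments that move fast enough to the right, finitely many conditions suffice.

\begin{theorem}\label{TH3}
Let $s>5/2$, let $u_1,u_2$ be $H^s$-solutions of \eqref{BO}, and let
\be\label{speed}
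c>2\sup_{x\in\R}u_j(x,0),\qquad j=1,2.
\ee
Suppose that for some $x_0\in\R$ and some non-empty open interval $J$,
\[
\partial_x^ku_1(x_0+ct,t)=\partial_x^ku_2(x_0+ct,t),\qquad t\in J,\quad k=0,1,2,3.
\]
Then $u_1\equiv u_2$.
\end{theorem}

The third derivatives are understood as in part (c) of the next theorem, which is the tool behind all these results.

\begin{theorem}\label{TH4}
Let $s>-1/2$ and let $u$ be an $H^s$-solution. There are $\delta,C>0$, depending only on $s$ and $\|u_0\|_{H^s}$, and a holomorphic function $\FF$ on
\[
\DD=\{(z,t)\in\C^2:\ 0<\im t<\delta,\ \ \im z>-(\im t)^{1/2}\}
\]
with the following properties. Let $\gamma:I\to\R$ be real-analytic, let $K\subset I$ be compact, and put $f(y,t)=\Pi u(\gamma(t)+y,t)$.

{\rm(a)} $|\FF(z,t)|\le C(\im t)^{-1/2}$ in $\DD$.

{\rm(b)} $f\in C_b(\R_y:L^2(K))$, and for some $\beta=\beta(s)>0$ and all small $e$,
\be\label{holder}
\sup_y\|f(y,\cdot+e)-f(y,\cdot)\|_{L^2(K)}\lesssim|e|^\beta.
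\ee
If smooth data $u_0^n$ tend to $u_0$ in $H^s$, then $f^n\to f$ in $C_b(\R_y:L^2(K))$ and $\FF^n\to\FF$ locally uniformly. In particular, $u\in L^2_{loc}(\R^2)$ and $u$ solves \eqref{BO} in the sense of distributions.

{\rm(c)} The map $y\mapsto f(y,\cdot)$ is $C^\infty$ with values in $\mathcal D'(I)$. The distribution $\partial_y^kf(y,\cdot)$ is the boundary value, as $\im t\downarrow0$, of the holomorphic function $(\partial_z^k\FF)(\gamma(t)+y,t)$, which is $O((\im t)^{-(k+1)/2})$ locally in $\re t\in I$.
\end{theorem}

\begin{remark}
(i) We obtain $\FF$ by making the time complex in G\'erard's explicit formula \cite{Ge}. For real times that formula was extended to $L^2$ in \cite{Ch} and to $s>-1/2$ in \cite{PT}; see also the survey \cite{GGM}. We need it only for smooth solutions. The function $m$ used for part (b) is the gauge of \cite{KLV}. At non-negative regularity, local smoothing for the BO equation is classical, see \cite{GiVe,Po}. The idea of using the equation to recover $\HH\partial_x^2w$ is that of \cite{KPV}. Theorem \ref{TH2} is their argument combined with local smoothing and Privalov's theorem.

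(ii) The statement one would most like to have is Theorem \ref{TH2} for all $s>-1/2$. We have not proved it. In that range, Theorem \ref{TH1} covers the products $A\times B$ of sets of positive measure in which one factor is an interval. We also do not know whether \eqref{speed} is needed, or whether $k=0,1$ suffice in Theorem \ref{TH3}. Our method uses integrability and, unlike that of \cite{KPV}, does not apply to other nonlinearities.
\end{remark}

Theorem \ref{TH4} is proved in section 2. Sections 3, 4 and 5 give the proofs of Theorems \ref{TH1}, \ref{TH2} and \ref{TH3}, in this order.

\section{Proof of Theorem \ref{TH4}}

We may assume $-1/2<s<0$, and we put $\sigma=s+1/2$. We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $\langle f,g\rangle=\int f\bar g$, $D=-i\partial_x$ and $H^r_+=\Pi H^r$. For $\kappa\ge1$ let
\[
\|f\|_{r,\kappa}^2=\frac1{2\pi}\int(|\xi|+\kappa)^{2r}|\widehat f(\xi)|^2d\xi,\qquad \|f\|_{H^r}=\|f\|_{r,1}.
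\]
On $L^2_+$ we use the operators
\[
T_uf=\Pi(uf),\qquad L_u=D-T_u,\qquad \widehat{Gf}=i\,\partial_\xi\widehat f\ \text{ on }(0,\infty),
\]
and the functional $I_+f=\widehat f(0^+)$. Elements of $L^2_+$ are identified with their extensions to $\im z>0$.

Smooth solutions satisfy $\sup_t\|u(t)\|_{H^s}\le M$, with $M$ depending only on $s$ and a bound for $\|u_0\|_{H^s}$; see \cite{Tal} or \cite[Theorem 1.2]{KLV}. Constants below may depend on $s$ and $M$, and later on $\gamma$ and $K$. The product laws $H^{1/2}\cdot H^{1/2}\subset H^{-s}$ and $H^s\cdot H^{s+1}\subset H^s$ give, by duality and scaling,
\be\label{prod}
\begin{aligned}
\|T_uf\|_{-1/2,\kappa}&\le C\kappa^{-\sigma}\|u\|_{H^s}\|f\|_{1/2,\kappa},\\
\|T_uf\|_{s,\kappa}&\le C\kappa^{-\sigma}\|u\|_{H^s}\|f\|_{s+1,\kappa}.
\end{aligned}
\ee

We need two known results.

\begin{proposition}[G\'erard \cite{Ge}]\label{pro1}
Let $u$ be a smooth solution, $F=\Pi u$, $t_0\in\R$ and $L=L_{u(t_0)}$. For $\tau\in\R$ and $\im z>0$ let $R(z,\tau)$ be the inverse of
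\[
G-2\tau L-z=(G-2\tau D-z)+2\tau T_{u(t_0)},
\]
where $G-2\tau D$ has its maximal domain. Then
\be\label{explicit}
F(z,t_0+\tau)=\frac1{2\pi i}\,I_+R(z,\tau)F(t_0).
\ee
Moreover, there is a unitary operator $V=V(\tau)$ on $L^2_+$ such that
\[
V^*L_{u(t_0+\tau)}V=L,\quad V^*F(t_0+\tau)=F(t_0),\quad V^*(G-z)^{-1}V=R(z,\tau).
\]
\end{proposition}

The last three identities are the steps by which \eqref{explicit} is proved in \cite[Section 3]{Ge}. In the notation used there, $V=U(\tau)e^{i\tau L^2}$.

\begin{proposition}[{\cite[Section 3.1]{Ho}}]\label{pro2}
Let $\Psi$ be holomorphic in the rectangle $\{t+i\eta:t\in I',\,0<\eta<\delta'\}$, with $|\Psi|\le B\eta^{-k}$. Then $\Psi$ has a boundary value in $\mathcal D'(I')$, given by
\be\label{stokes}
\int\Psi(t+i0)\chi(t)\,dt=2i\iint\Psi\,\bar\partial\chi_k\,dt\,d\eta.
\ee
Here $\chi_k=\rho(\eta)\sum_{j\le k}\chi^{(j)}(t)(i\eta)^j/j!$, with $\rho$ a cut-off equal to $1$ near $0$, so that $\bar\partial\chi_k=O(\eta^k)$. If the boundary value vanishes on an interval, then $\Psi\equiv0$.
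\end{proposition}

Let $u$ be smooth and let
\be\label{h}
h(t)=\varphi(L_{u(t)})F(t),
\ee
where $\varphi(E)$ is $1$, $E^2$, or $E/(E+\lambda)$ with $-\lambda$ outside the spectrum. Then $h\in C(\R:H^1_+)$. By Plancherel's theorem,
\[
\Phi_h(z,t):=\frac1{2\pi i}\langle(G-z)^{-1}h(t),h(t)\rangle=\Pi\big(|h(t)|^2\big)(z).
\]
Hence $2\re\Phi_h=|h|^2$ for real $z$. Proposition \ref{pro1} gives $V^*h(t_0+\tau)=h(t_0)$, and so
\be\label{explicit2}
\Phi_h(z,t_0+\tau)=\frac1{2\pi i}\langle R(z,\tau)h(t_0),h(t_0)\rangle.
\ee

\begin{lemma}\label{lem1}
There is $\delta=\delta(s,M)\in(0,1]$ with the following property. For every smooth solution with $\sup_t\|u(t)\|_{H^s}\le M$, the functions $F$ and $\Phi_h$ have extensions $\FF$ and $\PP_h$ which are holomorphic in $\DD$ and continuous on $\DD\cup\R^2$. For $t\in\R$ they satisfy
\be\label{bounds}
|\FF(z,t+i\eta)|\lesssim\eta^{-1/2},\qquad|\PP_h(z,t+i\eta)|\lesssim\eta^{-1}\|h(t)\|_{H^{-1/2}}^2 .
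\ee
\end{lemma}

\begin{proof}
\emph{Step 1: sectors.} The inverse $R_0=R_0(z,\tau)$ of $G-2\tau D-z$ is
\[
\widehat{R_0g}(\xi)=i\int_\xi^\infty e^{i\tau(\zeta^2-\xi^2)+iz(\zeta-\xi)}\,\widehat g(\zeta)\,d\zeta,\qquad\xi>0.
\]
Let $\eta=\im\tau\in(0,1)$, $\kappa=\eta^{-1/2}$ and $\im z>-\sqrt\eta$, and put $d=\zeta-\xi$. Since $\zeta+\xi\ge\zeta\ge d$, the kernel has modulus at most
\be\label{kernel}
e^{-\eta d(\zeta+\kappa)/2}\;e^{3\sqrt\eta\,d/2-\eta d^2/2}\le e^{9/8}\,e^{-\eta d(\zeta+\kappa)/2}.
\ee
On $0<\xi<\zeta$, the function $(\zeta+\kappa)e^{-\eta d(\zeta+\kappa)/2}$ has integral at most $3/\eta$ in each variable. Schur's test gives
\be\label{R0}
\|R_0g\|_{1/2,\kappa}\le C\eta^{-1}\|g\|_{-1/2,\kappa}.
\ee
Fix $t_0\in\R$ and write $T=T_{u(t_0)}$. If $|\tau|<2\eta$, then by \eqref{prod} and \eqref{R0} the operator $2\tau TR_0$ has norm at most $CM\eta^{\sigma/2}$ for $\|\cdot\|_{-1/2,\kappa}$. Choose $\delta$ so that this is at most $1/2$ when $\eta<\delta$. Then
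\be\label{neumann}
R(z,\tau):=R_0\sum_{n\ge0}(-2\tau TR_0)^n
\ee
is holomorphic in
\[
\{(z,\tau):\ 0<\im\tau<\delta,\ \ |\tau|<2\im\tau,\ \ \im z>-\sqrt{\im\tau}\},
\]
with values in the bounded operators from $H_+^{-1/2}$ to $H_+^{1/2}$. It also satisfies \eqref{R0}.

We define $\FF$ and $\PP_h$ at $(z,t_0+\tau)$ by the right-hand sides of \eqref{explicit} and \eqref{explicit2}. The bound for $\PP_h$ follows from \eqref{R0} with $\tau=i\eta$. For $\FF$, let $g=(1+2\tau TR_0)^{-1}F(t_0)$. Then
\be\label{Fg}
\FF(z,t_0+\tau)=\frac1{2\pi}\int_0^\infty e^{i\tau\zeta^2+iz\zeta}\,\widehat g(\zeta)\,d\zeta.
\ee
By \eqref{kernel} and the Cauchy-Schwarz inequality, this is bounded by $C\eta^{-1/2}\|g\|_{-1/2,\kappa}\lesssim\eta^{-1/2}$.

\emph{Step 2: the definitions agree.} For $\im\tau\ge0$ and $\im z>0$, the operator $R_0$ has norm at most $1/\im z$ on $L^2_+$, and it is strongly continuous in $\tau$. Suppose $\im z>16\|u(t_0)\|_{L^\infty}$. Then \eqref{neumann} converges on $L^2_+$ in the whole half-disc $|\tau|<4$, $\im\tau\ge0$. The resulting functions of $\tau$ are holomorphic inside and continuous up to the diameter, where they equal $F$ and $\Phi_h$ by \eqref{explicit} and \eqref{explicit2}.

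If the sectors with vertices $t_0$ and $t_1$ overlap, the two half-discs contain the overlap and share a real interval. By Schwarz reflection the two definitions agree when $\im z$ is large. They then agree for all admissible $z$, by holomorphy in $z$. The sectors cover $\DD$.

\emph{Step 3: continuity.} Take $\tau=i\eta$. The kernel of $R_0$ is at most $Ce^{-\sqrt\eta\,d/2}$ and is supported in $\xi\le\zeta$. So $R_0$ has norm $O(\eta^{-1/2})$ on $H^1_+$. Since $u$ is smooth, $2\tau TR_0$ has norm $O(\sqrt\eta)$ on $H^1_+$, locally uniformly in $t_0$.

Now let $(z,t_0+i\eta)\to(x,t)\in\R^2$ inside $\DD$. Then $g\to F(t)$ in $H^1$, so the Fourier transforms converge in $L^1$. The exponential in \eqref{Fg} stays bounded and tends to $e^{ix\zeta}$. Hence $\FF\to F(x,t)$. The same argument, applied to the double integral $\langle R_0g,h(t_0)\rangle$ with $g=(1+2\tau TR_0)^{-1}h(t_0)$, gives $\PP_h\to\Phi_h(x,t)$.
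\end{proof}

The positivity of $\re\Phi_h$ turns the pointwise bound \eqref{bounds} into a smoothing estimate.

\begin{lemma}\label{lem2}
Let $u$ and $h$ be as in Lemma \ref{lem1}. Let $\gamma:I\to\R$ be real-analytic, and let $K'\subset I$ be a compact interval containing $K$ in its interior. Then
\[
\sup_{y\in\R}\int_K|h(\gamma(t)+y,t)|^2dt\lesssim\sup_{t\in K'}\|h(t)\|^2_{H^{-1/2}}.
\]
\end{lemma}

\begin{proof}
The function $\gamma$ extends holomorphically near $K'$. For some $\delta'\in(0,\delta)$,
\be\label{curve}
|\im\gamma(t+i\eta)|\le C\eta\le\sqrt\eta/2,\qquad t\in K',\quad0<\eta<\delta'.
\ee
So $\Psi(t)=\PP_h(\gamma(t)+y,t)$ is holomorphic in this rectangle. It is continuous up to the base, where $2\re\Psi=|h(\gamma(t)+y,t)|^2$. Take $\chi\ge0$ supported in the interior of $K'$ and equal to $1$ on $K$. Apply \eqref{stokes} with $k=1$, and use \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH4}]
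First let $u$ be smooth. Lemma \ref{lem2} with $h=F$ bounds $f(y,\cdot)$ in $L^2(K)$, uniformly in $y$.

By \eqref{prod} there is $\lambda_0=\lambda_0(s,M)\ge1$ such that $L_u+\lambda:H_+^{s+1}\to H^s_+$ is invertible for $\lambda\ge\lambda_0$, and
\[
m=(L_u+\lambda)^{-1}F\qquad\text{satisfies}\qquad\|m\|_{s+1,\lambda}\le2M.
\]
The Neumann series also shows that $u\mapsto m$ is Lipschitz from the ball of radius $M$ in $H^s$ to $H^{s+1}$, and $H^{s+1}$ embeds in the H\"older space $C^\sigma$. The function $h=F-\lambda m=L_um$ is of the form \eqref{h}. By \eqref{prod},
\[
\|h\|_{H^{-1/2}}\lesssim\|m\|_{H^{1/2}}\le\lambda^{-\sigma}\|m\|_{s+1,\lambda}\lesssim\lambda^{-\sigma}.
\]
Lemma \ref{lem2} therefore gives
\be\label{approx}
\sup_y\big\|f(y,t)-\lambda\,m(\gamma(t)+y,t)\big\|_{L^2_t(K)}\lesssim\lambda^{-\sigma}.
\ee
Hence $\|f(y,\cdot)-f(y',\cdot)\|_{L^2(K)}\lesssim\lambda^{-\sigma}+\lambda|y-y'|^\sigma$. Optimizing in $\lambda$, we bound this by $C|y-y'|^\alpha$, where $\alpha=\sigma^2/(1+\sigma)$.

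To prove \eqref{holder}, let $\theta_r$, $0<r\le1$, be a standard mollifier in $y$, and let $f_r=\theta_r*f$. Then
\[
\|f-f_r\|_{L^2_t(K)}\lesssim r^\alpha,\qquad|\partial_y^kf_r|\lesssim r^{-k-1}.
\]
With $v=2\re f$, the equation gives
\[
\partial_tf_r=\gamma'\partial_yf_r-i\partial_y^2f_r-(\Pi\theta_r')*v^2.
\]
Since $\|\Pi\theta_r'\|_{L^1}\lesssim r^{-1}$, we get $\|\partial_tf_r\|_{L^1_t(K)}\lesssim r^{-3}$, uniformly in $y$. These bounds hold for every compact subset of $I$. So the left side of \eqref{holder} is at most $C(r^\alpha+|e|^{1/2}r^{-2})$. Take $r=|e|^{1/8}$.

Now let $u$ be an $H^s$-solution, and let $u^n$ be smooth approximations with a common bound $M$. For fixed $\lambda$, the functions $m^n$ converge uniformly on $\R\times K$. By \eqref{approx}, $(f^n)$ is a Cauchy sequence in $C_b(\R:L^2(K))$. Its limit is $f$, since $f^n\to f$ as distributions.

By \eqref{prod}, the expression \eqref{Fg} depends continuously on $u(t_0)\in H^s$. Thus $\FF^n$ converges pointwise in $\DD$, with the uniform bound \eqref{bounds}. The convergence is therefore locally uniform and the limit $\FF$ is holomorphic. This proves (a) and (b).

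Finally, apply \eqref{stokes} to $\FF^n(\gamma(t)+y,t)$ and let $n\to\infty$. For every $k\ge1$,
\[
\int f(y,t)\chi(t)\,dt=2i\iint\FF(\gamma(t+i\eta)+y,\,t+i\eta)\,\bar\partial\chi_k\,dt\,d\eta.
\]
By \eqref{curve} and Cauchy's inequalities, $\partial_z^j\FF=O(\eta^{-(j+1)/2})$ at these points. Taking $k$ large, we may differentiate in $y$ under the integral as often as we wish. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{TH1}}

We use the same $\delta$ for both solutions and put $\mathbf W=\FF_1-\FF_2$. In the frame attached to $\gamma$ we write
\[
v_j(y,t)=u_j(\gamma(t)+y,t),\quad\omega=v_1-v_2,\quad W=\Pi\omega,\quad q=v_1^2-v_2^2.
\]
Then $\omega=2\re W$ and $\HH\omega=2\im W$. By Theorem \ref{TH4}(b),
\be\label{diff}
\partial_t\omega=\gamma'\partial_y\omega+2\,\partial_y^2\im W-\partial_yq\qquad\text{in }\mathcal D'(\R\times I).
\ee
Both parts of the theorem reduce to the following lemma.

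\begin{lemma}\label{lem3}
Let $\Delta$ be a non-empty open subset of a rectangle in which \eqref{curve} holds. If $(\partial_z^k\mathbf W)(\gamma(t),t)=0$ for all $t\in\Delta$ and all $k\ge2$, then $u_1\equiv u_2$.
\end{lemma}

\begin{proof}
For $t\in\Delta$, the function $\partial_z^2\mathbf W(\cdot,t)$ has a zero of infinite order at an interior point of its half-plane, so it vanishes there. Thus $\partial_z^2\mathbf W$ vanishes in an open subset of the connected set $\DD$, and hence in $\DD$. Theorem \ref{TH4}(c) with $\gamma=0$ gives $\partial_x^2w=0$. Since $w\in C(\R:H^s)$, it follows that $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}, case {\rm(b)}]
Let $\chi\in C_c^\infty(I)$ be real. The functions of $y$
\[
\int\chi\omega\,dt,\qquad\int\chi'\omega\,dt,\qquad\int\chi\gamma'\omega\,dt,\qquad\int\chi W\,dt
\]
are smooth by Theorem \ref{TH4}(c). The function $\int\chi q\,dt$ is continuous by Theorem \ref{TH4}(b), and then smooth by \eqref{diff}.

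All of these except $\int\chi W\,dt$ vanish at every $y_n$. By Taylor's formula they vanish to infinite order at $y=0$. By \eqref{diff}, so does $\partial_y^2\int\chi\im W\,dt$. Hence $\partial_y^kW(0,\cdot)=0$ in $\mathcal D'(I)$ for all $k\ge2$. Theorem \ref{TH4}(c), Proposition \ref{pro2} and Lemma \ref{lem3} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}, case {\rm(a)}]
We write $O(r^\infty)$ for a quantity that is $O(r^N)$ for every $N$. By Egorov's argument, \eqref{flat} holds uniformly, for each $N$, on a compact set $A\subset I$ of positive measure. Shrinking $A$, we may assume that it lies in the middle half of the diameter $K$ of a half-disc $\Delta\subset\{\im t>0\}$, and that \eqref{curve} holds on $\overline\Delta\setminus K$.

Fix $\phi\in C_c^\infty((0,1))$ with $\phi\ge0$, $\phi\not\equiv0$, and let $\phi_r(y)=\phi(y/r)$. Define
\[
a_r(t)=\int\omega\,\phi_r\,dy,\qquad k_r(t)=\int W\phi_r''\,dy,\qquad b_r(t)=\int(q-\gamma'\omega)\,\phi_r'\,dy .
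\]
By \eqref{diff}, $a_r'=2\im k_r+b_r$.

\emph{Step 1: $k_r$ is small on a large part of $A$.} The hypothesis gives $a_r=O(r^\infty)$ and $\re k_r=O(r^\infty)$, uniformly almost everywhere on $A$. Since $q=(v_1+v_2)\omega$ with $v_j\in L^2_{loc}$, it also gives $\|b_r\|_{L^1(A)}=O(r^\infty)$.

It remains to control $a_r'$. By \eqref{holder}, for small $e>0$,
\[
\|a_r'(\cdot+e)-a_r'\|_{L^1(K)}\lesssim r^{-1}e^\beta,
\]
and therefore
\[
\Big\|\frac{a_r(\cdot+e)-a_r}{e}-a_r'\Big\|_{L^1(K)}\lesssim r^{-1}e^\beta .
\]
Fix $N\ge1$ and take $e=r^{(N+1)/\beta}$. On $A_r=A\cap(A-e)$ the difference quotient is $O(r^\infty)$. Hence $\|a_r'\|_{L^1(A_r)}\le C_Nr^N$, and so $\|k_r\|_{L^1(A_r)}\le C_Nr^N$.

Translation is continuous in $L^1$, so $|A_r|\to|A|$ as $r\downarrow0$. By Chebyshev's inequality, for small $r$ there is $B_r\subset A$ such that
\be\label{small}
|B_r|\ge|A|/2,\qquad|k_r|\le C_Nr^N\ \text{ on }B_r.
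\ee

\emph{Step 2: $k_r$ is small for complex times.} Extend $k_r$ by
\[
k_r(t)=\int\mathbf W(\gamma(t)+y,t)\,\phi_r''(y)\,dy,\qquad t\in\overline\Delta\setminus K.
\]
By Theorem \ref{TH4},
\be\label{kr}
|k_r(t)|\lesssim r^{-1}(\im t)^{-1/2},\qquad\|k_r\|_{L^2(K)}\lesssim r^{-1}.
\ee
Fix $t_*\in\Delta$, and let $\mu$ be the harmonic measure of $\Delta$ at $t_*$. Its density on $\partial\Delta$ is bounded, and it is bounded below on $A$. We claim that
\be\label{jensen}
\log|k_r(t_*)|\le\int_{\partial\Delta}\log\big(|k_r|+r^N\big)\,d\mu .
\ee
For smooth approximations of $u_1,u_2$, the function $k_r^n$ is holomorphic in $\Delta$ and continuous on $\overline\Delta$, by Lemma \ref{lem1}. So \eqref{jensen} holds for it by subharmonicity. On $K$ we have $k_r^n\to k_r$ in $L^2$. On the arc the convergence is pointwise, with the first bound in \eqref{kr} uniform in $n$. Thus \eqref{jensen} passes to the limit.

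From \eqref{small}, \eqref{kr} and \eqref{jensen} we get, for small $r$,
\[
\log|k_r(t_*)|\le-(c_0N-C)\log(1/r)+C_N,
\]
where $c_0>0$ and $C$ do not depend on $N$. Hence $k_r(t_*)=O(r^\infty)$.

\emph{Step 3.} The function $\mathbf W(\cdot,t_*)$ is holomorphic near $\gamma(t_*)$. Integrating by parts twice and expanding, we find for small $r$
\[
k_r(t_*)=\sum_{j\ge0}\frac{r^{j+1}}{j!}\,(\partial_z^{j+2}\mathbf W)(\gamma(t_*),t_*)\int y^j\phi(y)\,dy .
\]
All the moments of $\phi$ are positive, so all these derivatives vanish. Since $t_*\in\Delta$ was arbitrary, Lemma \ref{lem3} applies.
\end{proof}

\section{Proof of Theorem \ref{TH2}}

We first recover the Kato smoothing effect (compare \cite{Po}).

\begin{lemma}\label{lem4}
If $u$ is an $H^{3/2}$-solution, then $\partial_x^2\Pi u\in L^2_{loc}(\R^2)$.
\end{lemma}

\begin{proof}
For a smooth solution,
\[
L_u^2F-D^2F=-DT_uF-T_uL_uF.
\]
The right side is bounded in $L^2_x$ in terms of $\|u\|_{H^{3/2}}$. In particular, $h=L_u^2F$ is bounded in $H^{-1/2}$ in the same terms. Lemma \ref{lem2} with $\gamma=0$ bounds $h$, and hence $D^2F$, in $L^2_{loc}(\R^2)$. Now approximate $u$ in $C([-T,T]:H^{3/2})$.
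\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
Let $w=u_1-u_2$ vanish on a set $E$ of positive measure. By Lemma \ref{lem4}, the functions $\partial_x^2w$ and $\HH\partial_x^2w$ are in $L^2_{loc}$. So is $\partial_tw$, because
\[
\partial_tw=\HH\partial_x^2w-(u_1+u_2)\,\partial_xw-w\,\partial_x(u_1+u_2).
\]
The derivative of a Sobolev function of one variable vanishes almost everywhere on the zero set of the function. Applying this on lines parallel to the axes, we get $\partial_tw=\partial_xw=\partial_x^2w=0$ almost everywhere on $E$. The equation then gives $\partial_x^2\Pi w=0$ almost everywhere on $E$.

By Fubini's theorem there is a time $t$ at which $g=\partial_x^2\Pi w(\cdot,t)$ belongs to $H_+^{-1/2}\cap L^2_{loc}$ and vanishes on a subset of positive measure of a bounded interval $B$. Let $\psi\in C_c^\infty(\R)$ equal $1$ near $\overline B$, and write
\[
g=\Pi(\psi g)+\Pi((1-\psi)g).
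\]
The first term is in the Hardy space. The second is a Cauchy integral which is holomorphic across $B$. So the extension of $g$ to the upper half-plane has non-tangential limit $g$ almost everywhere in $B$. By Privalov's uniqueness theorem \cite[Chapter III]{Ko}, a holomorphic function with non-tangential limit $0$ on a set of positive measure is zero. Hence $g=0$, so $w(\cdot,t)=0$ and $u_1\equiv u_2$.
\end{proof}

\section{Proof of Theorem \ref{TH3}}

We may take $x_0=0$. Along fast lines the strip of Theorem \ref{TH4} becomes a half-plane.

\begin{lemma}\label{lem5}
Let $u$ be an $H^s$-solution with $s>5/2$, and let $c>2\sup u_0$. Then $t\mapsto\Pi u(y+ct,t)$ is bounded in $L^2(\R)$, uniformly in $y\in\R$, and its Fourier transform is supported in $[0,\infty)$.
\end{lemma}

\begin{proof}
We have $\Lambda:=L_{u_0}+c/2\ge\varepsilon$, where $\varepsilon=c/2-\sup u_0>0$. We prove the lemma for smooth $u$, with a bound depending only on $\varepsilon$ and $\|u_0\|_{L^2}$. The general case follows by taking weak limits.

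Let $\im t\ge0$, with $t$ in a bounded set, and let $\im z$ be large. As in Step 2 of Lemma \ref{lem1}, the series \eqref{neumann} with $t_0=0$ defines
\[
S(z,t)=R(z+ct,t)=(G-2t\Lambda-z)^{-1}.
\]
This operator is holomorphic in $t$, and strongly continuous up to $\im t=0$. If $\im t>0$, the Schur test of Step 1 shows that $a=S(z,t)g$ lies in $H^1_+$ for $g\in L^2_+$, and then $a$ lies in the domain of $G$. Since $\im\langle Ga,a\rangle=-|I_+a|^2/4\pi$, we obtain
\be\label{energy}
\im\langle a,g\rangle=\frac{|I_+a|^2}{4\pi}+2\im t\,\langle\Lambda a,a\rangle+\im z\,\|a\|_{L^2}^2 .
\ee
Thus $\|S(z,t)\|\le(2\varepsilon\im t+\im z)^{-1}$. For any $z$ with $\im z>0$, take $z_0=z+iY$ with $Y$ large. The convergent expansion $S(z,t)=\sum_{n\ge0}(z-z_0)^nS(z_0,t)^{n+1}$ extends all these properties to $z$.

Fix such a $z$, and take $g=\Pi u_0$. Put
\[
p(t)=\frac1{2\pi i}I_+a,\qquad\Psi(t)=\frac1{2\pi i}\langle a,g\rangle .
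\]
Both functions are holomorphic for $\im t>0$. By \eqref{energy},
\[
|p|^2\le2\re\Psi,\qquad|\Psi(t)|\le\frac{\|g\|^2_{L^2}}{4\pi\varepsilon\im t}.
\]
By the Herglotz representation, $\re\Psi$ is the Poisson integral of a positive measure of mass at most $\|g\|_{L^2}^2/4\varepsilon$. Hence $p$ belongs to the Hardy space of the upper half-plane, with a bound independent of $z$. By \eqref{explicit}, its boundary value is $F(z+ct,t)$. Let $z\to y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}]
We use the notation of section 3 with $\gamma(t)=ct$ and $I=\R$. Put $U=v_1+v_2$, so that $q=U\omega$. The functions $U,\omega,q$ have two continuous derivatives in $y$. By the conservation laws at the level of $H^2$, they are bounded on $\R^2$ together with their first derivatives in $y$.

\emph{Step 1: from $J$ to the whole line.} Write $\omega_k$, $W_k$, $U_k$ for the $k$-th derivatives in $y$ at $y=0$. By Theorem \ref{TH4}(c) we may restrict \eqref{diff} and its $y$-derivative to $y=0$. In $\mathcal D'(\R)$ this gives
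\be\label{ode}
\begin{aligned}
\omega_0'&=(c-U_0)\,\omega_1-U_1\omega_0+2\im W_2,\\
\omega_1'&=(c-U_0)\,\omega_2-2U_1\omega_1-U_2\omega_0+2\im W_3 .
\end{aligned}
\ee
On $J$ we have $\omega_0=\omega_1=\omega_2=\omega_3=0$. So $W_2=W_3=0$ on $J$. By Theorem \ref{TH4}(c) and Proposition \ref{pro2}, $W_2=W_3=0$ on $\R$, and in particular $\omega_2=0$ on $\R$. Then \eqref{ode} is a homogeneous linear system for $(\omega_0,\omega_1)$, with continuous coefficients. The solution vanishes on $J$, and therefore
\be\label{cauchy}
\omega(0,t)=\partial_y\omega(0,t)=0\qquad\text{for all }t\in\R.
\ee

\emph{Step 2: evolution in $y$.} Let a tilde denote the Fourier transform in $t$, with dual variable $\tau$. By Lemma \ref{lem5}, $\omega(y,\cdot)$ and $q(y,\cdot)$ are bounded in $L^2(\R)$. The same lemma shows that the transform of $2\im W=-i(W-\overline W)$ equals $-i\widetilde\omega$ for $\tau>0$. There \eqref{diff} becomes
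\[
\partial_y^2\widetilde\omega+ic\,\partial_y\widetilde\omega+\tau\widetilde\omega=i\,\partial_y\widetilde q .
\]
The functions $\widetilde\omega$, $\partial_y\widetilde\omega$ and $\widetilde q$ are continuous in $y$ with values in distributions in $\tau$. They vanish at $y=0$, by \eqref{cauchy}. Duhamel's formula and an integration by parts give
\[
\widetilde\omega(y,\tau)=i\int_0^y(\partial_yE)(y-y',\tau)\,\widetilde q(y',\tau)\,dy',\qquad\tau>0,
\]
where
\[
E(y,\tau)=e^{-icy/2}\,\frac{\sin\nu y}{\nu},\qquad\nu=\sqrt{\tau+c^2/4}.
\]
We have $|\partial_yE|\le2$. Since $\omega$ and $q$ are real, Plancherel's theorem yields
\[
\|\omega(y,\cdot)\|_{L^2(\R)}\le2\|U\|_{L^\infty}\Big|\int_0^y\|\omega(y',\cdot)\|_{L^2(\R)}\,dy'\Big|.
\]
By Gronwall's lemma, $\omega\equiv0$.
\end{proof}

\end{document}
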